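\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{appendixproof}{Proof}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathsf G}
\newcommand{\Gc}{\mathsf G_{\rm crit}}
\newcommand{\M}{\mathsf M}
\newcommand{\A}{\mathsf A}
\newcommand{\E}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Qp}{Q_{\rm pl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf\Large Global Stability and Switching of Slender Ferromagnetic Rods\\ up to the Greenhill Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

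\begin{document}
\maketitle

\begin{abstract}
A clamped ferromagnetic wire snaps when a permanent magnet is carried around it. Dabade, Ganedi, Tahseen and Venkatraman showed that the instability is planar and is governed by one scalar equation. They assumed upper and lower bounds on the strength of the magnet and a contraction estimate, and kept the magnet on the upper semicircle. We remove all of these restrictions. For every rod at or below the Greenhill threshold, every magnet strength and every clearance, we obtain a global scalar reduction and strict out-of-plane stability, unless the magnet is directly below the clamp. The threshold is sharp. For almost every strength and clearance, each loss of stability is a nondegenerate saddle-node with a square-root law for the tip angle, and exceptional parameters do exist. We also prove that a single magnet can produce three coexisting stable states. For a clamped rod in a uniform field, we show that the pitchfork changes from supercritical to subcritical exactly once.
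\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and motivation}

In a nickel wire a few tens of microns thick, weight, bending stiffness and the pull of a small magnet are all of comparable size. Dabade, Ganedi, Tahseen and Venkatraman \cite{DGTV} modeled such a wire as a three-dimensional Kirchhoff rod and compared the model with experiments under two loadings:
\begin{enumerate}
\item[(a)] a uniform vertical field, which can hold up a rod too heavy to stand by itself, and
\item[(b)] a permanent magnet moving on a circle about the clamp, which captures and releases the tip.
\end{enumerate}
We sharpen their theorems for both loadings. Our main result concerns (b).

The rod has unit length and unit tangent $d:[0,1]\to\mathbb S^2$. It is clamped upright, $d(0)=e_3$, and its tip is at $X=\int_0^1d\,ds$. Bending and gravity contribute the energy
\begin{equation}\label{eq:E0}
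\E_0[d]=\frac12\int_0^1|d'|^2\,ds-\G\int_0^1(1-s)(1-d\cdot e_3)\,ds,
\end{equation}
where $\G\ge0$ is the dimensionless weight. Without a field, the straight rod buckles when $\G$ exceeds the Greenhill threshold $\Gc\approx7.8373$. This is the zero of the principal eigenvalue
\[
\beta_0(\G)=\min_{u\in V\setminus\{0\}}\frac{Q_\G[u]}{\int_0^1u^2\,ds},\qquad
Q_\G[u]=\int_0^1\big[(u')^2-\G(1-s)u^2\big]\,ds,
\]
where $V=\{u\in H^1(0,1):u(0)=0\}$.

\subsection{The pitchfork in a uniform field}

A uniform field adds $\frac\A2\int_0^1[1-(d\cdot e_3)^2]\,ds$ to \eqref{eq:E0}. For $\G>\Gc$, the straight rod undergoes a pitchfork bifurcation at $\A=-\beta_0(\G)$. By \cite[Theorem 1.1]{DGTV}, it is supercritical for $\G$ near $\Gc$ and subcritical when $\beta_0(\G)\le-\G/4$. The range in between was left undetermined.

\begin{theorem}\label{t:unif}
There is a number $\G_*\in(\Gc,19.3)$ such that the pitchfork of the clamped rod is supercritical for all $\Gc<\G<\G_*$ and subcritical for all $\G>\G_*$.
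\end{theorem}

\subsection{Switching by a permanent magnet}

The magnet is a radial dipole of strength $\M>0$ placed at $Dp$, where $p=\sin\alpha\,e_1+\cos\alpha\,e_3$ and $D=1+\delta>1$. Up to a constant, the energy of \cite{DGTV} is
\begin{equation}\label{eq:E}
\E[d]=\E_0[d]-\M\phi_\alpha(X),\qquad \phi_\alpha(X)=\frac{D-p\cdot X}{|X-Dp|^3}.
\end{equation}
An equilibrium is \emph{planar} if it lies in the $e_1e_3$-plane. We write $\Theta$ for the polar angle of its tip, measured from $e_3$.

Theorem 1.2 of \cite{DGTV} describes the planar branch through the straight rod under the hypotheses
\begin{equation}\label{eq:old}
\frac{2\M}{\delta^3}>\G,\qquad \beta_0(\G)>\frac{\sqrt6\,\M}{9\delta^3},\qquad |\alpha|\le\frac\pi2,
\end{equation}
and only where a certain contraction constant is below $1/2$. Its description of a snap assumes, in addition, that three derivatives do not vanish. These restrictions already matter for one of the two experimental parameter sets, $(\G,\M,D)=(4.4,\,0.0472,\,11.25/9.2)$. The contraction constant reported there is about $1.28$ at one fold. The second inequality in \eqref{eq:old} also fails narrowly, since the trial function $\sin(\pi s/2)$ gives $\beta_0(4.4)<1.160<\sqrt6\,\M/(9\delta^3)$.

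The reduction in \cite{DGTV} uses the mean tangent angle as its coordinate. We use instead the value $q$ of the magnetic potential at the tip. By reflection it suffices to treat $\alpha\ge0$. For $0<\alpha<\pi$ and $q$ in the interval $I_\alpha=(\phi_\alpha(e_3),\delta^{-2})$, set
\begin{equation}\label{eq:U}
U(q,\alpha)=\min\{\E_0[d]:\phi_\alpha(X)\ge q\},\qquad F(q,\alpha)=\partial_qU(q,\alpha)-\M.
\end{equation}
The minimum is taken over all three-dimensional configurations, and it does not depend on $\M$. Let $\Gamma$ be the set of pairs $(\alpha,d)$, with $|\alpha|<\pi$, such that $d$ is a planar equilibrium whose second variation is nonnegative on out-of-plane perturbations.

\begin{theorem}\label{t:main}
Let $0\le\G\le\Gc$, and let $\M>0$ and $D>1$ be arbitrary.
\begin{enumerate}
\item (Planar branch) The set $\Gamma$ is a union of connected components of the set of planar equilibria with $|\alpha|<\pi$. It contains the whole branch through the straight rod, and that branch reaches every $\alpha\in(-\pi,\pi)$. It also contains every global minimizer of $\E$ at these angles. Its only member at $\alpha=0$ is the straight rod, which is strictly stable. Its members with $\alpha>0$ satisfy $0<\Theta<\alpha$.

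\item (Out-of-plane stability) Every member of $\Gamma$ is strictly stable against out-of-plane perturbations. Thus stability can be lost only in a planar mode.

\item (Global scalar reduction) The minimum in \eqref{eq:U} is attained at a unique configuration $d_{q,\alpha}$, which is planar. Both $d_{q,\alpha}$ and $U$ are real analytic in $(q,\alpha,D)$. The members of $\Gamma$ with $\alpha>0$ are exactly the $d_{q,\alpha}$ with $F(q,\alpha)=0$. The full second variation at such an equilibrium is positive definite if $\partial_qF>0$, is nonnegative with a one-dimensional kernel if $\partial_qF=0$, and has Morse index one if $\partial_qF<0$.

\item (Nondegenerate folds) Let $\mathcal N_\G$ be the set of pairs $(\M,D)$ for which $\partial_\alpha F\,\partial_{qq}F\,\partial_q\Theta$ vanishes at some solution of $F=\partial_qF=0$. Then $\mathcal N_\G$ has Lebesgue measure zero. For $(\M,D)\notin\mathcal N_\G$, every degenerate member of $\Gamma$ is a nondegenerate saddle-node, near which
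\[
\alpha-\alpha_*=-\frac{\partial_{qq}F}{2\,\partial_\alpha F\,(\partial_q\Theta)^2}\bigg|_{(q_*,\alpha_*)}(\Theta-\Theta_*)^2+O(|\Theta-\Theta_*|^3).
\]
\end{enumerate}
\end{theorem}

The hypotheses \eqref{eq:old} force $\G<\Gc$, so Theorem~\ref{t:main} covers all the parameters they allow. It also covers both experimental parameter sets. The next theorem shows that its two remaining qualifications are necessary. It proves as well that multistability occurs. In \cite{DGTV} this was found numerically and experimentally, with two stable states and two folds.

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item (The threshold is sharp) Let $\G>\Gc$ and $\M=\G\delta^3$, with $\delta$ sufficiently small. The straight rod is strictly stable at $\alpha=0$, but the planar branch through it, within $|\alpha|\le\pi/2$, contains an equilibrium that is unstable out of the plane.
\item (Three stable states) Let $\G<\Gc$. For a nonempty open set of pairs $(\M,D)$, there is an interval of angles at which $\Gamma$ contains three strict local minimizers of $\E$. If such a pair lies outside $\mathcal N_\G$, then $\Gamma$ has at least four folds with $0<\alpha<\pi/2$.
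\item (Exceptional parameters) For $\G<\Gc$, the set $\mathcal N_\G$ is not empty.
\end{enumerate}
\end{theorem}

Three observations drive the proofs.
\begin{enumerate}
\item[(i)] At an equilibrium, the magnet pulls like a linear spring anchored on its axis. Out-of-plane stability then implies that the rod is a \emph{global} minimizer in \eqref{eq:U}.
\item[(ii)] An out-of-plane zero mode can appear only after the tip has overtaken the magnet. For $\G\le\Gc$ the tip never does so.
\item[(iii)] The magnets that hold the rod in a given shape form a one-parameter family. Along it, degeneracy is a polynomial equation of degree six, whose roots are generically simple.
\end{enumerate}

\subsection{Review of literature}

Buckling under self-weight goes back to Greenhill \cite{Greenhill}. The spatial stability of end-loaded rods was studied by Maddocks \cite{Mad84}, and the relation between folds and exchange of stability is developed in \cite{Mad87}. Della Corte et al.\ \cite{DC} treat large deflections of a cantilever under a distributed load. Cazzolli, Misseroni and Dal Corso \cite{CMD} analyze snapping of a planar elastica as a catastrophe machine. On the magnetic side, multistability of a cantilever near permanent magnets is familiar from Moon and Holmes \cite{MH}, and spatial deformations of ferromagnetic rods are considered by Avatar and Dabade \cite{AD}.

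The closest work is \cite{DGTV}, and we know of no later results on its problem. We take from it the model, the splitting of the second variation, the formula for the pitchfork coefficient, and the use of the horizontal component of the tangent as a comparison function. The identity behind observation (i) is a nonlocal version of a standard device for proving minimality of sphere-valued maps; see J\"ager and Kaul \cite{JK} and Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ}. The out-of-plane argument of \cite{DGTV} requires the horizontal force on the tip to keep its sign, which is the purpose of the upper bound on $\M$ in \eqref{eq:old}. Observation (ii) lets us continue after that force reverses.

\section{Model and methods}

\subsection{The dipole as a spring}

Integrals without limits are over $(0,1)$, and subscripts $1,2,3$ denote Cartesian components. We write $Q[\cdot]$ for a quadratic form and $Q(\cdot,\cdot)$ for its bilinear form. For $|X|\le1$, put
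\[
h=D-p\cdot X,\quad r=|Dp-X|,\quad \omega=\frac{Dp-X}{r},\quad k=\frac{3h}{r^5},\quad \ell=D-\frac{r^2}{3h}.
\]
Then $r\ge h\ge\delta$ and $\phi=\phi_\alpha(X)=h/r^3\le\delta^{-2}$, with equality only at $X=p$. Since $r^2=|X|^2-D^2+2Dh<2Dh$, we have $D/3<\ell<D$. Differentiation gives
\begin{align}
\nabla\phi&=r^{-3}\big(3\tfrac hr\,\omega-p\big)=k(\ell p-X),\qquad 0<|\nabla\phi|\le2r^{-3},\label{eq:grad}\\
-\nabla^2\phi[v]&=k\big(|v|^2-5(\omega\cdot v)^2+2\tfrac rh(\omega\cdot v)(p\cdot v)\big).\label{eq:hess}
\end{align}
The force on the tip is therefore
\[
P=\M\nabla\phi=\kappa(Z-X),\qquad \kappa=\M k,\quad Z=\ell p.
\]

\subsection{Planar equilibria and their second variation}

For a vector in the $e_1e_3$-plane, let $v^\perp=v_3e_1-v_1e_3$. A planar configuration is $d=\sin\theta\,e_1+\cos\theta\,e_3$ with $\theta\in V$, and its normal is $n=d^\perp$. It is an equilibrium of the three-dimensional problem if and only if
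\begin{equation}\label{eq:EL}
-\theta''=\G(1-s)\sin\theta+P\cdot n,\qquad \theta(0)=\theta'(1)=0.
\end{equation}
Set $\lambda=(\theta')^2+\G(1-s)\cos\theta-P\cdot d$ and $L=-\partial_s^2-\lambda$. The vector form of \eqref{eq:EL} is $Ld=P-\G(1-s)e_3$, that is,
\begin{equation}\label{eq:Ld}
L\sin\theta=P_1,\qquad L\cos\theta=P_3-\G(1-s).
\end{equation}
Integrating \eqref{eq:EL} gives the balance of moments about the clamp,
\begin{equation}\label{eq:moment}
\theta'(0)=\G\int(1-s)\sin\theta+\tau,\qquad \tau:=P\cdot X^\perp=\kappa\ell|X|\sin(\alpha-\Theta).
\end{equation}

Write $L[f]=\int((f')^2-\lambda f^2)$ for $f\in V$. Eigenvalues of $L$ refer to the conditions $f(0)=f'(1)=0$. Let $v_f=\int fn$, and let $K$ be the restriction of $-\M\nabla^2\phi$ to the plane. As computed in \cite[Section 3.2]{DGTV}, the second variation in the direction $fn+be_2$, with $f,b\in V$, is $\Qp[f]+Q_\perp[b]$, where
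\begin{align}
Q_\perp[b]&=L[b]+\kappa\Big(\int b\Big)^2,\qquad \Qp[f]=Q_{\rm r}[f]+K[v_f],\label{eq:Q}\\
Q_{\rm r}[f]&=L[f\cos\theta]+L[f\sin\theta]=\int\Big[(f')^2+\big(P\cdot d-\G(1-s)\cos\theta\big)f^2\Big].\label{eq:Qr}
\end{align}
We write $Q>0$ for positive definiteness, and $\Lambda(f)=\nabla\phi\cdot v_f$ for the variation of $\phi$.

Two elementary facts are used repeatedly. By \eqref{eq:EL}, planar equilibria with bounded $P$ are bounded in $C^3$, hence precompact in $C^2$. Also, the condition $Q_\perp\ge0$ is closed under convergence of $(\lambda,\kappa)$ in $C^0\times\R$, whereas $Q_\perp>0$ implies coercivity and is open.

\section{Results}

\subsection{Uniform magnetic field}

Let $u>0$ be the normalized eigenfunction for $\beta_0(\G)$. By \cite[Section 3.1]{DGTV}, the pitchfork is supercritical or subcritical according as
\[
\A_2(\G)=\frac16\int\big(-4\beta_0(\G)-\G(1-s)\big)u^4
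\]
is negative or positive. Theorem~\ref{t:unif} is thus a consequence of the following.

\begin{proposition}[A single change of sign]\label{p:unif}
The function $\A_2$ has exactly one zero $\G_*$ in $(\Gc,\infty)$. It satisfies $\A_2'(\G_*)>0$ and $\G_*<19.3$.
\end{proposition}
\begin{proof}
After an Airy rescaling, a variance bound shows that the derivative is positive at every zero. See Proof~\ref{pf:unif} in the Appendix.
\end{proof}

\subsection{Permanent magnet}

We begin by showing that $Q_\perp$ controls finite perturbations as well as infinitesimal ones.

\begin{lemma}[Comparison with a spring]\label{l:spring}
Let $\G,\M\ge0$ and let $d$ be a planar equilibrium. For every configuration $\tilde d$, with tip $\tilde X$,
\begin{equation}\label{eq:cal}
\E_0[\tilde d]-\E_0[d]=\frac\kappa2\big(|X-Z|^2-|\tilde X-Z|^2\big)+\frac12\sum_{i=1}^3Q_\perp[\tilde d_i-d_i].
\end{equation}
For any $X,\tilde X$ in the closed unit ball, and $Z=Z(X)$, the difference $|X-Z|^2-|\tilde X-Z|^2$ is nonnegative if $\phi(\tilde X)\ge\phi(X)$ and positive if $\phi(\tilde X)>\phi(X)$. Moreover,
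\begin{equation}\label{eq:tan}
\Qp[f]\ge Q_\perp[f\cos\theta]+Q_\perp[f\sin\theta]\qquad\text{whenever }\Lambda(f)=0.
\end{equation}
\end{lemma}
\begin{proof}
The energy of a rod tied to a spring is quadratic in $d$, so its expansion is exact. See Proof~\ref{pf:spring}.
\end{proof}

The central step excludes out-of-plane zero modes. It needs no information on the sign of $P_1$ or on the shape of the rod.

\begin{proposition}[No out-of-plane zero mode]\label{p:key}
Let $\G\ge0$, $\M>0$ and $0<\alpha<\pi$. At a planar equilibrium with $Q_\perp\ge0$, the following hold.
\begin{enumerate}
\item $X_1>0$, and $L[f]\ge(P_1/X_1)(\int f)^2$ for all $f\in V$.
\item If $\tau\ge0$, then $Q_\perp>0$.
\item If $\G\le\Gc$, then $\tau\ne0$.
\end{enumerate}
\end{proposition}
\begin{proof}
A zero mode would be a second eigenfunction of $L$ with mean zero. Comparing it with $\sin\theta$ forces $\tau<0$. See Proof~\ref{pf:key}.
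\end{proof}

We can now continue in $q$ across the whole interval $I_\alpha$. Let
\[
\Omega=\{(q,\alpha,D):D>1,\ 0<\alpha<\pi,\ q\in I_\alpha\}.
\]
This set is open and connected.

\begin{proposition}[Global reduction]\label{p:red}
Let $\G\le\Gc$. At each point of $\Omega$, problem \eqref{eq:U} has a unique minimizer $d_{q,\alpha}$. It is a planar equilibrium for exactly one strength $\M=\cM(q,\alpha,D)>0$, and it satisfies $\phi(X)=q$, $Q_\perp>0$ and $\tau>0$. Both $d_{q,\alpha}$ and $\cM$ are analytic on $\Omega$. For fixed $\alpha$ and $D$,
\begin{equation}\label{eq:ends}
\cM\to0\ \text{ and }\ d_{q,\alpha}\to e_3\ \text{ as }q\downarrow\phi_\alpha(e_3),\qquad \cM\to\infty\ \text{ as }q\uparrow\delta^{-2}.
\end{equation}
Every member of $\Gamma$ and every global minimizer of $\E$ is one of the $d_{q,\alpha}$ if $0<\alpha<\pi$, and is the straight rod if $\alpha=0$.
\end{proposition}
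\begin{proof}
Lemma~\ref{l:spring} gives uniqueness and a bound on $\M$, and Proposition~\ref{p:key} preserves the strict inequalities. See Proof~\ref{pf:red}.
\end{proof}

\begin{lemma}[Extent of the branch]\label{l:reach}
For any $\G\ge0$, $\M>0$, $D>1$ and $\alpha_1>0$, the connected component of $(\alpha,\theta)=(0,0)$ in the set of planar equilibria with $|\alpha|\le\alpha_1$ reaches $\alpha=\pm\alpha_1$.
\end{lemma}
\begin{proof}
This follows from reflection symmetry and degree theory. See Proof~\ref{pf:reach}.
\end{proof}

\begin{proposition}[Generic folds]\label{p:gen}
Let $\G\le\Gc$. The image under $(q,\alpha,D)\mapsto(\cM,D)$ of the set
\[
\{\partial_q\cM=0,\ \ \partial_\alpha\cM\,\partial_{qq}\cM\,\partial_q\Theta=0\}\subset\Omega
\]
has measure zero in $\R^2$.
\end{proposition}
\begin{proof}
Observation (iii) shows that $\{\partial_q\cM=0\}$ is a regular surface away from a set of dimension at most one. Sard's theorem then applies. See Proof~\ref{pf:gen}.
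\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
At the straight rod with $\alpha=0$, we have $L[b]=Q_\G[b]+2\M\delta^{-3}\int b^2$ and $\Lambda=0$. Hence $Q_\perp>0$, and $\Qp>0$ by \eqref{eq:tan}. Together with Proposition~\ref{p:red}, this proves part 2. It follows that $\Gamma$ is open and closed among planar equilibria with $|\alpha|<\pi$. The inequalities $X_1>0$ and $\tau>0$ give $0<\Theta<\alpha$. The rest of part 1 follows from Proposition~\ref{p:red} and Lemma~\ref{l:reach}.

For part 3, let $\xi=\partial_q\theta$ along the family $d_{q,\alpha}$. Differentiating the constraint and the equilibrium equation gives
\[
\Lambda(\xi)=1,\qquad \Qp(\xi,f)=\partial_q\cM\,\Lambda(f)\quad(f\in V).
\]
Also $\partial_qU=\cM\Lambda(\xi)=\cM$, so $F=\cM-\M$. Every element of $V$ is uniquely $a\xi+f$ with $\Lambda(f)=0$, and
\[
\Qp[a\xi+f]=a^2\,\partial_qF+\Qp[f].
\]
The last term is positive for $f\ne0$ by \eqref{eq:tan}. This proves the stability criterion. Part 4 follows from Proposition~\ref{p:gen}, on solving $F=0$ for $\alpha$ and expanding at the fold.
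\end{proof}

Part 1 of Theorem~\ref{t:sharp} is established in Proof~\ref{pf:sharp}. Parts 2 and 3 come from estimates on $U$ at small angle and clearance, given in Proof~\ref{pf:three}.

\section{Discussion and outlook}

For a given rod and track, the single function $\partial_qU$ contains the switching diagrams of all magnets: they are its level curves. Its definition involves a minimization problem that stays nondegenerate at the folds. The three stable states of Theorem~\ref{t:sharp} may be thought of as a disengaged rod, a gently bent rod pointing at the magnet, and a rod pulled taut. They show that the two-fold diagram seen in the experiments does not persist at all clearances.

Some questions are not settled here. We do not determine $\mathcal N_\G$, or count the folds at particular parameter values. We also do not exclude nonplanar local minimizers far from $\Gamma$, although by Theorem~\ref{t:main} they cannot be global minimizers.

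\appendix
\section{Proof for the uniform field}

\begin{appendixproof}[Proof of Proposition~\ref{p:unif}]\label{pf:unif}
Put $t=\G^{1/3}$, $\nu=(\G+\beta_0(\G))/t^2$ and $a=t-\nu$. Then $a=0$ at $t_c=\Gc^{1/3}>1.98$, and $a>0$ for $t>t_c$. Let $a_1$ and $a_1'$ be the largest zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$, so that $|a_1|<2.34$ and $|a_1'|<1.02$. The eigenvalue bounds of \cite[Section 3.1]{DGTV} state that $t_c\le\nu<|a_1|$ for $t>t_c$.

In the variable $x=ts$, the eigenfunction is a multiple of the solution $v(x;\nu)$ of
\[
v''=(x-\nu)v,\qquad v(0)=0,\quad v'(0)=1.
\]
It is positive on $(0,t]$ and satisfies $v'(t)=0$. It is concave on $(0,\nu)$ and convex on $(\nu,t)$, so it increases up to a point $x_0<\nu$ and then decreases. Let $\bar x$, $\Var$ and $\Cov$ denote the mean of $x$, the variance and the covariance for the probability density proportional to $v^4$ on $(0,t)$. Then $\A_2$ is a smooth positive multiple of
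\[
g(t)=3t-4\nu+\bar x=3a-\nu+\bar x.
\]
We have $g(t_c)<0$, and $g>0$ for large $t$. It suffices to show that $g'>0$ and $t<2.68$ at every zero, since $2.68^3<19.3$.

\emph{Step 1: a lower bound for $g'$.} Let $m(x)=v(x)^{-2}\int_0^xv^2$. The Wronskian of $v$ and $\partial_\nu v$ gives $\partial_\nu(v'/v)=-m$. Differentiating $v'(t;\nu(t))=0$ then gives $\nu'(t)=a/m(t)$.

On $(0,x_0)$, concavity implies $v'(x)\int_0^xv^2\le v(x)^3/3$, so $m'\ge1/3$. On $(x_0,t)$ we have $m'\ge1$. Thus $m$ is increasing, and $m(t)\ge t-2\nu/3\ge a+0.66$. In particular, $\partial_\nu\log v$ is Lipschitz in $x$ with constant $m(t)$. Therefore
\[
\frac{d\bar x}{dt}=\frac{(t-\bar x)v(t)^4}{\int_0^tv^4}+4\nu'\Cov(x,\partial_\nu\log v)\ge-4a\Var(x).
\]
A unimodal distribution on an interval of length $t$ has variance at most $t^2/9$ \cite{Jacobson}. Hence
\begin{equation}\label{eq:gprime}
g'(t)\ge3-\frac{4a}{a+0.66}-\frac{4at^2}{9}.
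\end{equation}

\emph{Step 2: a lower bound for $\bar x$.} Since $\nu<|a_1|$, Sturm comparison with $\mathrm{Ai}(x+a_1)$ gives $x_0\ge|a_1|-|a_1'|$. Since $x-\nu$ is increasing, comparison on the two sides of $x_0$ gives $v(x_0+y)\ge v(x_0-y)$ whenever $y\ge0$ and both points lie in $[0,t]$.

Let $c=\min\{x_0,t/2\}$. We claim that $v(c+y)\ge v(c-y)$ for $0\le y\le c$. If $c+y\le x_0$, this is monotonicity. Otherwise $v(c+y)\ge v(2x_0-c-y)\ge v(c-y)$. It follows that $\bar x\ge c$.

\emph{Step 3: conclusion.} At a zero of $g$ we have $3a=\nu-\bar x$. If $c=x_0$, this gives $3a\le|a_1'|$. If $c=t/2$, it gives $7a\le\nu$. In both cases $a<0.34$, and so $t<2.68$. By \eqref{eq:gprime}, $g'(t)\ge3-1.36-1.09>0$.\qed
\end{appendixproof}

\section{Proofs for the permanent magnet}

\begin{appendixproof}[Proof of Lemma~\ref{l:spring}]\label{pf:spring}
Let $w=\tilde d-d$. Then $w(0)=0$ and $d\cdot w=-|w|^2/2$. Testing $Ld=P-\G(1-s)e_3$ with $w$ gives
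\[
\E_0[\tilde d]-\E_0[d]=\int\Big[d'\cdot w'+\G(1-s)w_3+\frac12|w'|^2\Big]=P\cdot(\tilde X-X)+\frac12\sum_iL[w_i].
\]
Substituting $P=\kappa(Z-X)$ yields \eqref{eq:cal}.

Let $\tilde h,\tilde r$ correspond to $\tilde X$, and put $y=\tilde r/r$. The inequality $\phi(\tilde X)\ge\phi(X)$ means $\tilde h/h\ge y^3$. Since $Z=Dp-\frac{r^2}{3h}p$,
\[
|X-Z|^2-|\tilde X-Z|^2=\frac{r^2}3\Big(1-3y^2+\frac{2\tilde h}h\Big)\ge\frac{r^2}3(1-y)^2(1+2y)\ge0.
\]
The first inequality is strict if $\phi(\tilde X)>\phi(X)$.

Finally, if $\nabla\phi\cdot v=0$, then $\frac rh\,p\cdot v=3\,\omega\cdot v$ by \eqref{eq:grad}. Hence \eqref{eq:hess} gives $K[v]=\kappa(|v|^2+(\omega\cdot v)^2)\ge\kappa|v|^2$. Taking $v=v_f$ in \eqref{eq:Q} and using \eqref{eq:Qr} proves \eqref{eq:tan}.\qed
\end{appendixproof}

\begin{appendixproof}[Proof of Proposition~\ref{p:key}]\label{pf:key}
Write $x=\sin\theta\in V$.

\emph{Part 1.} By \eqref{eq:Ld} and $P_1+\kappa X_1=\kappa\ell\sin\alpha$,
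\begin{equation}\label{eq:x}
L(x,f)=P_1\int f,\qquad Q_\perp(x,f)=\kappa\ell\sin\alpha\int f\qquad(f\in V).
\end{equation}
So $x$ is not in the kernel of the nonnegative form $Q_\perp$, and $0<Q_\perp[x]=\kappa\ell X_1\sin\alpha$. Thus $X_1>0$. For $f\in V$ and $c=X_1^{-1}\int f$, the function $f-cx$ has mean zero. Therefore
\[
0\le Q_\perp[f-cx]=L[f-cx]=L[f]-\frac{P_1}{X_1}\Big(\int f\Big)^2.
\]

\emph{Part 2.} Suppose that $b\ne0$ lies in the kernel of $Q_\perp$. We show that $\tau<0$. By \eqref{eq:x}, $\int b=0$. Hence $Lb=0$ and $b(0)=b'(1)=0$, and we may normalize $b'(0)=1$.

The form $L$ is nonnegative on functions of mean zero, so its second eigenvalue is nonnegative. As $b$ changes sign, it must be the second eigenfunction. By Sturm's theorem there is $s_0\in(0,1)$ with $b>0$ on $(0,s_0)$ and $b<0$ on $(s_0,1]$. In particular, $\int_0^sb>0$ for $0<s<1$. The first eigenvalue of $L$ is negative, so part 1 gives $P_1<0$.

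Green's identity for $b$ and $\cos\theta$, with \eqref{eq:Ld}, gives
\begin{equation}\label{eq:bmoment}
\G\int(1-s)b=b'(0)=1.
\end{equation}
In particular $\G>0$. Now put $y=x-\theta'(0)b$. Then $y(0)=y'(0)=0$, $Ly=P_1$ and $\int y=X_1$. By \eqref{eq:moment} and \eqref{eq:bmoment},
\begin{equation}\label{eq:ymoment}
\G\int(1-s)y=-\tau.
\end{equation}
On the other hand,
\[
by'-b'y=-P_1\int_0^sb>0\qquad(0<s<1).
\]
Thus $y/b$ is strictly increasing on $(0,s_0)$ and on $(s_0,1)$. It tends to $0$ as $s\downarrow0$, so $y>0$ on $(0,s_0)$. On $(s_0,1)$, where $b<0$, the function $y$ can change sign only once, from positive to negative. So there is $s_1\in[s_0,1]$ with $(s_1-s)y\ge0$ everywhere. Consequently
\[
\int(1-s)y=\int(s_1-s)y+(1-s_1)X_1>0,
\]
and \eqref{eq:ymoment} gives $\tau<0$.

\emph{Part 3.} Suppose that $\tau=0$. Since $X_1>0$, we have $X=|X|p$, and \eqref{eq:grad} gives $P=cp$ with $c>0$. Thus $P_1>0$. Part 1, applied to the first eigenfunction, shows that $L>0$. Testing $Lx=P_1$ with the negative part of $x$ gives $x\ge0$. At a zero in $(0,1]$ we would have $x'=0$ and $x''=-P_1<0$, which is impossible. So $0<\theta<\pi$ on $(0,1]$, and $|\theta-\alpha|<\pi$.

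Now $P\cdot n=-c\sin(\theta-\alpha)$ and $\int\sin(\theta-\alpha)=X\cdot p^\perp=0$. Testing \eqref{eq:EL} with $\theta$ gives
\[
Q_\G[\theta]\le\int\big[(\theta')^2-\G(1-s)\theta\sin\theta\big]=-c\int(\theta-\alpha)\sin(\theta-\alpha)<0.
\]
This contradicts $\G\le\Gc$.\qed
\end{appendixproof}

\begin{appendixproof}[Proof of Proposition~\ref{p:red}]\label{pf:red}
\emph{Step 1: the range of $\phi(X)$.} With $w=d-e_3$, we have $\E_0[d]=\frac12\sum_iQ_\G[w_i]\ge0$. Equality forces $w=0$. Indeed, at $\G=\Gc$ it gives $w=u(s)c$ with $u$ the principal eigenfunction and $c\in\R^3$, and a line meets $\mathbb S^2$ in at most two points. So $e_3$ is the unique minimizer of $\E_0$.

Let $d$ be a planar equilibrium with $\M\ge0$ and $Q_\perp\ge0$. Lemma~\ref{l:spring} with $\tilde d=e_3$ shows that
\begin{equation}\label{eq:straight}
d=e_3\quad\text{if }\M=0\text{ or }\phi(X)\le\phi(e_3).
\end{equation}
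A global minimizer of $\E$ with $\phi(X)\le\phi(e_3)$ also equals $e_3$. This settles the case $\alpha=0$, where $e_3$ maximizes $\phi$.

Now fix $D$ and $0<\alpha<\pi$. Then $\partial_1\phi(e_3)=k\ell\sin\alpha>0$, so $e_3$ is not an equilibrium for $\M>0$. Also $X\ne p$, because $d(0)\ne p$. Hence $\phi(X)\in I_\alpha$ for all members of $\Gamma$ and all global minimizers.

Let $J$ be the set of $q\in I_\alpha$ for which some $\M>0$ admits a planar equilibrium with $\phi(X)=q$, $Q_\perp>0$ and $\tau>0$. We prove that $J=I_\alpha$.

\emph{Step 2: $J$ is not empty.} Let $\theta$ minimize $\E$ among planar configurations. Then $\E_0\le\M\delta^{-2}$, so compactness and Step 1 give $\theta\to0$ in $C^2$ as $\M\to0$. For small $\M$, the tip is near $e_3$, and so $P_1>0$ and $\tau>0$.

If $\theta$ were negative somewhere, replacing it by $|\theta|$ would preserve $\E_0$ and $X_3$ and increase $X_1$. This would lower $\E$. Thus $\sin\theta\ge0$. Pairing $L\sin\theta=P_1$ with the positive first eigenfunction shows that $L>0$. Hence $Q_\perp>0$.

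\emph{Step 3: $J$ is open.} Regard \eqref{eq:EL} and $\phi(X)=q$ as an analytic system for $(\theta,\M)$. Its linearization is Fredholm of index zero. An element $(f,\mu)$ of the kernel satisfies $\Qp(f,\cdot)=\mu\Lambda$ and $\Lambda(f)=0$. Then $\Qp[f]=0$, so $f=0$ by \eqref{eq:tan}. Since $\theta$ is not constant, $\Lambda\ne0$, and so $\mu=0$. The implicit function theorem gives a local solution that is analytic in $(q,\alpha,D)$, and the strict inequalities persist.

\emph{Step 4: $J$ is closed in $I_\alpha$.} Let $q_j\in J$ converge to $q<\delta^{-2}$. Since tips of configurations come arbitrarily close to $p$, we can fix $\tilde d$ with $\phi(\tilde X)>q$. By \eqref{eq:cal},
\[
\frac{\kappa_j}2\big(|X_j-Z_j|^2-|\tilde X-Z_j|^2\big)\le\E_0[\tilde d].
\]
By Lemma~\ref{l:spring} and compactness of the unit ball, the bracket is bounded below by a positive constant for large $j$. So is $k$. Hence $\M_j$ is bounded.

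A subsequence converges to a planar equilibrium with $\M\ge0$, $\phi(X)=q$, $Q_\perp\ge0$ and $\tau\ge0$. If $q\in I_\alpha$, then $\M>0$ by \eqref{eq:straight}. Proposition~\ref{p:key} gives $Q_\perp>0$ and $\tau>0$, so $q\in J$. Thus $J=I_\alpha$.

If instead $q=\phi(e_3)$, the limit is $e_3$ by \eqref{eq:straight}, which forces $\M=0$. If $q_j\to\delta^{-2}$ with $\M_j$ bounded, a limit would have $X=p$, which is impossible. This proves \eqref{eq:ends}.

\emph{Step 5: uniqueness.} By Lemma~\ref{l:spring} and $Q_\perp>0$, the equilibrium found at level $q$ is the unique minimizer in \eqref{eq:U}. It determines $\M$ because $\Lambda\ne0$. Step 3 now gives analyticity on $\Omega$. Any member of $\Gamma$ solves \eqref{eq:U} at its own level, again by Lemma~\ref{l:spring}. The same is evidently true of a global minimizer of $\E$. Both therefore belong to the family.\qed
\end{appendixproof}

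\begin{appendixproof}[Proof of Lemma~\ref{l:reach}]\label{pf:reach}
Inverting $-\partial_s^2$ turns \eqref{eq:EL} into $\theta=\mathcal T(\alpha,\theta)$. The map $\mathcal T$ is continuous with precompact range in $V$, and $\mathcal T(-\alpha,-\theta)=-\mathcal T(\alpha,\theta)$. The solution set with $|\alpha|\le\alpha_1$ is compact. Both it and the component of $(0,0)$ are symmetric under $(\alpha,\theta)\mapsto(-\alpha,-\theta)$.

Suppose that the component misses $|\alpha|=\alpha_1$. Then so does some open and closed subset of the solution set containing it. Intersecting this subset with its reflection makes it symmetric. A small symmetric neighborhood $\mathcal O$ of it has no solutions on its boundary and has an empty slice at $\alpha_1$. By homotopy invariance, the Leray--Schauder degree of $I-\mathcal T(0,\cdot)$ on the slice of $\mathcal O$ at $\alpha=0$ is zero. But the map is odd, and this slice is a bounded symmetric neighborhood of $0$. By Borsuk's theorem \cite{Deimling} the degree is odd, a contradiction.\qed
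\end{appendixproof}

\begin{appendixproof}[Proof of Proposition~\ref{p:gen}]\label{pf:gen}
\emph{Step 1: the stiffness of the rod.} Fix a point of $\Omega$. By \eqref{eq:tan}, $Q_{\rm r}$ is positive definite on $\{v_f=0\}$. The map $f\mapsto v_f$ is onto the plane, since $\theta$ is not constant. Treat $P$ in \eqref{eq:EL} as an unknown and prescribe the tip $X$. The implicit function theorem then gives $(\theta,P)$ locally as analytic functions of $X$ alone.

Let $H=\partial P/\partial X$. If $f$ is the derivative of $\theta$ in the direction $v$, then $v_f=v$ and $Q_{\rm r}(f,g)=Hv\cdot v_g$ for all $g\in V$. So $H$ is symmetric, $H[v]=Q_{\rm r}[f]$ and $(H+K)[v]=\Qp[f]$. With $e=P/|P|$, inequality \eqref{eq:tan} gives $(H+K)[e^\perp]>0$.

Differentiating $P=\cM\nabla\phi$ and $\phi(X)=q$ yields
\begin{equation}\label{eq:Xq}
(H+K)\,\partial_qX=\partial_q\cM\,\nabla\phi,\qquad \nabla\phi\cdot\partial_qX=1.
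\end{equation}
Applying the adjugate matrix, we obtain
\begin{equation}\label{eq:det}
\det(H+K)=|\nabla\phi|^2\,(H+K)[e^\perp]\;\partial_q\cM.
\end{equation}

\emph{Step 2: moving the magnet with the rod fixed.} Let $\zeta=|X|\sin(\alpha-\Theta)/h>0$, so that $\frac rhp=\omega-\zeta\omega^\perp$. By \eqref{eq:grad}, $e$ is a positive multiple of $2\omega+\zeta\omega^\perp$. Hence, up to positive factors,
\begin{equation}\label{eq:dirs}
\omega\propto2e-\zeta e^\perp,\qquad p\propto(2-\zeta^2)e-3\zeta e^\perp.
\end{equation}
Locally, $(X,\zeta)$ determines $P$ by Step 1, and then $\omega$ and $p$ by \eqref{eq:dirs}. The magnet lies at the intersection of the transversal lines $X+\R\omega$ and $\R p$. This recovers $(q,\alpha,D)$ analytically, so $(X,\zeta)$ are local analytic coordinates on $\Omega$.

Since $Z=X+P/\kappa$ is parallel to $p$, \eqref{eq:dirs} gives
\[
\kappa=\frac{3|P|\zeta}{c(\zeta)},\qquad c(\zeta)=-(2-\zeta^2)\,X\cdot e^\perp-3\zeta\,X\cdot e.
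\]
In the basis $(e,e^\perp)$, formula \eqref{eq:hess} becomes
\[
K=\frac{\kappa\,B(\zeta)}{4+\zeta^2},\qquad
B(\zeta)=\begin{pmatrix}-(8+3\zeta^2)&\zeta(2+\zeta^2)\\ \zeta(2+\zeta^2)&2(2+\zeta^2)\end{pmatrix},\qquad \det K=-\kappa^2(2+\zeta^2).
\]
Thus $\Pi=c^2(4+\zeta^2)\det(H+K)$ and $R=c(4+\zeta^2)(H+K)X$ are the polynomials
\begin{align*}
\Pi(\zeta)&=c^2(4+\zeta^2)\det H+3|P|\zeta c\,\tr\big((\adj H)B\big)-9|P|^2\zeta^2(2+\zeta^2)(4+\zeta^2),\\
R(\zeta)&=c(4+\zeta^2)HX+3|P|\zeta BX,
\end{align*}
of degrees at most six and four. Their coefficients are analytic on $\Omega$, and in local coordinates they depend only on $X$. The polynomial $\Pi$ is never identically zero. Indeed, $X\cdot e^\perp=-\tau/|P|\ne0$, so $c$ has a nonzero real root, and $\Pi<0$ there.

Let $\Delta$ be the discriminant of $\Pi$ as a sextic, multiplied by the resultant of the two components of $R$ as quartics. It is an analytic function on $\Omega$. Where $\Delta\ne0$, the roots of $\Pi$ are simple and $R$ has no root.

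\emph{Step 3: $\Delta\not\equiv0$.} Fix $D$. The quantity $\partial_3\phi_\alpha(e_3)$ is positive at $\alpha=0$ and negative at $\alpha=\pi$. Choose $\alpha\in(0,\pi)$ where it vanishes, and let $q\downarrow\phi_\alpha(e_3)$. By \eqref{eq:ends},
\[
\theta\to0,\qquad X\to e_3,\qquad e\to e_1,\qquad e^\perp\to-e_3,\qquad c(\zeta)\to2-\zeta^2.
\]
In particular $P_1>0$. Part 1 of Proposition~\ref{p:key} and \eqref{eq:Qr} give $L>0$ and $H\ge(P_1/X_1)I$. Thus $S=H^{-1}$ exists, and
\[
0<\varepsilon:=|P|\tr S\le2X_1|P|/P_1\to0.
\]
The operator $\mathcal L=L+(\theta')^2$ of the form $Q_{\rm r}$ is positive definite, so its Green's function is nonnegative. Therefore
\[
S_{33}=\int\sin\theta\,\mathcal L^{-1}\sin\theta\le\|\tan\theta\|_\infty^2\int\cos\theta\,\mathcal L^{-1}\cos\theta=\|\tan\theta\|_\infty^2S_{11}.
\]
Hence $\hat S=S/\tr S\to e_1\otimes e_1$. Now
\[
\frac{\Pi}{\det H}=c^2(4+\zeta^2)+3\varepsilon\zeta c\,\tr(\hat SB)-9\varepsilon^2\zeta^2(2+\zeta^2)(4+\zeta^2)\det\hat S.
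\]
This converges to $(2-\zeta^2)^2(4+\zeta^2)$, so it has one root near each of $\pm2i$. Let $\zeta_\pm\to\pm\sqrt2$ be the roots of $c$. After substituting $\zeta=\zeta_\pm+\varepsilon z$ and dividing by $\varepsilon^2$, the polynomial converges locally uniformly to $48z^2+168z$. By Hurwitz's theorem, it has two distinct roots near each of $\zeta_\pm$. So $\Pi$ eventually has six distinct roots.

Next, $SR=c(4+\zeta^2)X+3\varepsilon\zeta\hat SBX$, and so
\[
X\cdot SR\to(2-\zeta^2)(4+\zeta^2),\qquad \frac{X^\perp\cdot SR}{3\varepsilon}\to-\zeta^2(2+\zeta^2).
\]
The limits are coprime quartics. The left-hand sides arise from the components of $R$ by an invertible linear map, so the resultant is eventually nonzero too.

\emph{Step 4: conclusion.} Since $\Omega$ is connected, $\Delta$ vanishes on no open set. Consider the analytic set $\{\Delta=\partial_q\cM=0\}$ in the coordinates $(X,\zeta)$. It projects into a proper analytic subset of the $X$-plane. Its fibers are finite, by \eqref{eq:det} and $\Pi\not\equiv0$. It is therefore a countable union of points and analytic arcs, and its image under $(\cM,D)$ is null.

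On $\Sigma=\{\partial_q\cM=0,\ \Delta\ne0\}$, the root $\zeta$ of $\Pi$ is simple. So $\partial_q\cM$ has nonzero gradient by \eqref{eq:det}, and $\Sigma$ is a smooth surface. By \eqref{eq:Xq}, $\partial_qX$ is a nonzero null vector of $H+K$ there. Since $R\ne0$, it is not parallel to $X$, which means that $\partial_q\Theta\ne0$.

Finally, a point is regular for $(\cM,D):\Sigma\to\R^2$ exactly when the differentials of $\cM$, $\partial_q\cM$ and $D$ are independent. As $\partial_q\cM=0$, this says that $\partial_\alpha\cM\,\partial_{qq}\cM\ne0$. By Sard's theorem, the critical values form a null set.\qed
\end{appendixproof}

\begin{appendixproof}[Proof of Theorem~\ref{t:sharp}, part 1]\label{pf:sharp}
At the straight rod, $L[b]=Q_\G[b]+2\G\int b^2$ is positive definite and $\Lambda=0$. Strict stability follows from \eqref{eq:tan}.

Since $\G>\Gc$, we have $\min\E_0<0$. Fix $\eta\in(0,1)$ with $-\G\eta^2/4>\min\E_0$. Then no planar configuration with $\|\theta\|_\infty\le\eta$ minimizes $\E_0$. By Lemma~\ref{l:reach}, for each $\delta$ the branch contains an equilibrium such that either
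\[
\|\theta\|_\infty=\eta,\qquad\text{or}\qquad \|\theta\|_\infty\le\eta\ \text{ and }\ \alpha=\pi/2.
\]
Suppose that these equilibria have $Q_\perp\ge0$ along a sequence $\delta\to0$. Since $|P|\le2\G$, a subsequence of $(\alpha,\theta)$ converges in $\R\times C^2$. In the limit $X\ne p$, because $|X|<1$ in the first case and $X_3>0=p_3$ in the second. So $r$ stays bounded below and $\kappa\to0$, while $Z$ stays bounded. By \eqref{eq:cal}, the limit minimizes $\E_0$. This contradicts the choice of $\eta$.\qed
\end{appendixproof}

\begin{appendixproof}[Proof of Theorem~\ref{t:sharp}, parts 2 and 3]\label{pf:three}
Let $c_0=1-\G/\Gc>0$, so that $Q_\G[f]\ge c_0\int(f')^2$ on $V$. Take $\alpha=a$ and $\delta=a^3$, with $a\to0$. For fixed $t>0$, the level $ta^{-4}$ eventually lies in $I_a$, since $\phi_a(e_3)\le1/\sin^2a$. Set
\[
u_a(t)=a^{-2}U(ta^{-4},a),\qquad \sigma(f)=\frac12\int(f-1)^2.
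\]

\emph{Step 1: estimates for $U$.} For $\theta=af$, with $f$ bounded in $V$,
\begin{gather*}
h=a^2\sigma(f)+O(a^3),\qquad X\cdot p^\perp=a\int(f-1)+O(a^3),\\
r^2=h^2+(X\cdot p^\perp)^2,\qquad \E_0=\tfrac12a^2Q_\G[f]+O(a^4).
\end{gather*}
If $\int f=1$, then $a^4\phi\to\sigma(f)^{-2}$. Hence
\begin{equation}\label{eq:up}
\limsup u_a(t)\le\tfrac12Q_\G[f]\qquad\text{if }\int f=1\text{ and }\sigma(f)<t^{-1/2}.
\end{equation}
For $t\ge1$, take $f=\min\{s/\epsilon,1\}/(1-\epsilon/2)$ with $\epsilon=t^{-1/2}$. This gives $\limsup u_a(t)\le2\sqrt t$. By monotonicity, $u_a(t)$ is bounded for every fixed $t$.

Conversely, $\E_0\ge\frac12Q_\G[\theta]$ for planar configurations. So for the minimizers in \eqref{eq:U}, the functions $\theta/a$ are bounded in $V$. They satisfy $r\le a^2t^{-1/2}$, because $\phi\le r^{-2}$. Passing to weak limits gives
\begin{equation}\label{eq:low}
\liminf u_a(t)\ge\inf\Big\{\tfrac12Q_\G[f]:f\in V,\ \int f=1,\ \sigma(f)\le t^{-1/2}\Big\}\ge\frac{c_0\sqrt t}{16}.
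\end{equation}
For the last inequality, note that $f-1$ equals $-1$ at $0$ and vanishes somewhere. Thus $1\le2\|f-1\|_{L^2}\|f'\|_{L^2}$.

\emph{Step 2: three minimizers.} Let $u_0>0$ be the minimum of $\frac12Q_\G[f]$ subject to $\int f=1$, attained at $f_0$. Choose $t_1>0$ with $2t_1<\sigma(f_0)^{-2}$. By \eqref{eq:up} and \eqref{eq:low}, both $u_a(t_1)$ and $u_a(2t_1)$ tend to $u_0$. Next choose $t_2>2t_1$ with $c_0\sqrt{t_2}>32u_0$, and put $m=u_0/(2t_2)$. Finally choose $t_3>\max\{t_2,1\}$ with $2\sqrt{t_3}<m(t_3-t_2)$.

Consider the four consecutive intervals with endpoints
\[
\phi_a(e_3),\quad t_1a^{-4},\quad 2t_1a^{-4},\quad t_2a^{-4},\quad t_3a^{-4}.
\]
At the first endpoint $U$ tends to zero. For small $a$, the mean slopes of $U$ over these intervals are therefore, in order, greater than, less than, greater than and less than $\M:=ma^6$. By the mean value theorem and \eqref{eq:ends}, $F(\cdot,a)$ takes the signs $-,+,-,+,-,+$ at six increasing values of $q$. These signs persist for nearby $(\M,D,\alpha)$.

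The analytic function $U-\M q$ thus has at least five critical points, three of which are strict local minima. Every configuration with $\phi(X)=q\in I_\alpha$ has $\E\ge U-\M q$, with equality only at $d_{q,\alpha}$. So these three points give strict local minimizers of $\E$.

\emph{Step 3: no degeneracy for $\pi/2\le\alpha<\pi$ when $\M$ and $\M/\delta$ are small.} By \eqref{eq:EL}, the derivative of $\frac12(\theta')^2+P\cdot d-\G(1-s)\cos\theta$ is $\G\cos\theta$. Integrating from $s=1$ gives $|\theta'|\le2N$, where $N^2=|P|+\G+1$. So $|\theta|\le1$ and $p\cdot d\le\sin1$ on $[0,1/(2N)]$. Hence $r\ge\int(1-p\cdot d)\ge(1-\sin1)/(2N)$, and
\[
\tfrac14(1-\sin1)^2\le r^2N^2\le\frac{2\M}\delta+(\G+1)r^2.
\]
If $\M/\delta$ is small, then $r$ is bounded below by a constant depending only on $\G$. Thus $P$ and $K$ are $O(\M)$, and $\Qp[f]\ge Q_\G[f]-O(\M)\int f^2$ is positive definite for small $\M$. So $\partial_qF>0$ at every zero of $F(\cdot,\alpha)$, and there is exactly one zero.

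Fix $a$ so small that this applies to the parameters of Step 2, to nearby ones, and to all smaller $\M$.

\emph{Step 4: counting folds.} For $\alpha$ near $0$, the set $\Gamma$ has exactly one member, by compactness and strict stability of the straight rod. It has at least five near $\alpha=a$, and one at $\alpha=\pi/2$. If $(\M,D)\notin\mathcal N_\G$, the folds in between are isolated, hence finite in number. The count changes only at folds, and by two at each. So there are at least four.

\emph{Step 5: an exceptional pair.} Keep $D=1+a^3$. Consider all degenerate members of $\Gamma$ with $\alpha>0$, for all $0<\M\le ma^6$. This set is not empty, because $\cM(\cdot,a,D)$ has a local minimum below $ma^6$ by Step 2. On it, $\alpha\le\pi/2$ by Step 3. Also $\M$ is bounded away from zero, since $\Qp[f]\ge Q_\G[f]-C(D)\M\int f^2$. A limit point with $\alpha=0$ would be the straight rod, which is not degenerate. The set is therefore compact.

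Take a point of it at which $\M$ is least. If $\partial_\alpha\cM\,\partial_{qq}\cM\ne0$ there, then $(q,\alpha)\mapsto(\cM,\partial_q\cM)$ is a local diffeomorphism. This would produce a degenerate member with smaller $\M$. Hence the product vanishes, and $(\M,D)\in\mathcal N_\G$.\qed
\end{appendixproof}

\end{document}
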